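\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title{Surjective Toric Quotients%
\footnote{\textit{Mathematics Subject Classification.} 14M25, 14L30.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A'Campo-Neuen proved that the toric quotient of a complex toric variety by a
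subtorus is a categorical quotient among all algebraic varieties, provided
that it is weakly proper and has the expected dimension. We give a short
proof, based on writing rational functions on the torus in lowest terms.
The proof works in every characteristic. It needs only that the toric
quotient is surjective, a condition which is also necessary.
\end{abstract}

\section*{Introduction}

A categorical quotient in the sense of Mumford \cite{Mu} is an invariant
morphism through which all invariant morphisms to varieties factor in exactly
one way. Its existence is a delicate matter already for a subtorus $H$ of the
big torus $T$ of a toric variety $X$. A'Campo-Neuen and Hausen \cite{AH1}
constructed the \emph{toric quotient} $q\colon X\to Y$, which has the required
property with respect to toric morphisms. In \cite{AH3} they showed, over
$\CC$, that $q$ is categorical if $\dim T/H\le 2$, and they found actions
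without any categorical quotient. A'Campo-Neuen then obtained the following
criterion \cite[Corollary~6.3]{AC}:

\begin{introtheorem}
Over $\CC$, every weakly proper toric quotient $q\colon X\to Y$ with
$\dim Y=\dim T/H$ is categorical.
\end{introtheorem}

Weak properness means that germs of curves in $Y$ lift to $X$ after a
reparametrization. In particular, it implies surjectivity. The original proof,
which is the only one known to us, studies the partition of the support of the
fan induced by an invariant morphism. It combines a rigidity lemma, a
factorization criterion for weakly proper maps and a double induction on
subdivided cones, and then follows the algorithm that computes $Y$.

The purpose of this note is to give a simpler proof, which needs none of these
ingredients. It also gives more (see Corollary~\ref{criterion}):

\begin{introtheorem}
Over any algebraically closed field, the action of $H$ on $X$ has a
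categorical quotient if and only if the toric quotient $q$ is surjective.
In that case $q$ is the categorical quotient.
\end{introtheorem}

We allow $X$ to be non-separated. So we also recover the version for
prevarieties \cite[Theorem~6.2]{AC}, as well as the result on fans with convex
support \cite[Corollary~6.4]{AC} (see Corollary~\ref{original}).

Given a morphism $f\colon T\to Z$, we consider the cones $\sigma$ for which
$f$ extends to \emph{some} point of the closed orbit of $X_\sigma$. Suppose
that $\sigma$ and $\tau$ are such cones and that $\sigma$ meets the relative
interior of $\tau$. Then a local coordinate of $f$, written as a reduced
fraction of Laurent polynomials and suitably normalized, has all its exponents
in $\sigma^\vee\cap\tau^\vee=(\sigma+\tau)^\vee$. Hence $\sigma+\tau$ is again
such a cone. This produces a fan, and $f$ factors through an open subset of
the associated toric variety. The saving comes from never having to extend $f$
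to all of $X_{\sigma+\tau}$.

Several ideas are taken from earlier work. The passage from $\sigma,\tau$ to
$\sigma+\tau$, and the way it leads to a fan, come from the algorithm of
\cite{AH1}. Following a non-toric morphism through this operation is the
strategy of \cite[Section~5]{AC}, and the comparison of limits along a
one-parameter subgroup appears in \cite{AH3} and \cite[Remark~3.2]{AC}.
A'Campo-Neuen and Hausen decomposed morphisms into a toric morphism and a
rational map defined near its image when the target is quasi-projective
\cite{AH4} or divisorial \cite{AH5}, and they deduced surjectivity criteria in
those categories. Theorem~\ref{main} is such a decomposition for arbitrary
targets. As far as we recall, the sufficiency of surjectivity is the open
problem posed at the end of \cite{AH5}. The closest precedent for our local
argument is due to Celik \cite{Ce}, who obtained this decomposition for one
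action with toric quotient space $\CC^3$, using affine charts of the target
and the factoriality of $\CC^3$.

Section~1 contains a lemma on reduced fractions, which Section~2 applies to
the sum of two cones. The theorems are proved in Section~3. In Section~4 we
describe a categorical toric quotient that is not weakly proper.

\section{Reduced Fractions on Affine Toric Varieties}

We begin by fixing notation. The ground field $\KK$ is algebraically closed,
and points are closed points. Varieties are reduced and separated, but may be
reducible. So two morphisms from a prevariety to a variety coincide as soon as
they agree on a dense subset.

Let $T=\Spec\KK[M]$ be a torus, with characters $\chi^m$, $m\in M$, and
one-parameter subgroups $\lambda_v$, $v\in N$. A \emph{cone} is a rational
polyhedral convex cone $\sigma\subset N_\RR$; it is allowed to contain lines.
We write $\sigma^\circ$ for its relative interior and put
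\[
A_\sigma:=\KK[\sigma^\vee\cap M],\qquad X_\sigma:=\Spec A_\sigma .
\]
Thus $X_\sigma$ is the affine toric variety of the strictly convex cone
$\sigma/\Lambda$ in the lattice $N/(N\cap\Lambda)$, where
$\Lambda=\sigma\cap(-\sigma)$. The inclusion $A_\sigma\subset\KK[M]$ defines a
dominant morphism $j_\sigma\colon T\to X_\sigma$, by which we regard the local
rings of $X_\sigma$ as subrings of $\KK(T)$. The closed orbit
$O_\sigma\subset X_\sigma$ is the common zero set of the
$\chi^m\in A_\sigma$ with $m\notin\sigma^\perp$. We use three standard facts
(see \cite{Fu}):

\begin{enumerate}
\item[(a)] For each face $\tau$ of $\sigma$, the variety $X_\tau$ is open in
$X_\sigma$, and the $O_\tau$ are precisely the orbits of $X_\sigma$. Every
orbit closure contains $O_\sigma$. So an open set meeting $O_\sigma$ meets
every orbit.
\item[(b)] An inclusion of cones $\sigma\subset\tau$ induces a morphism
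$X_\sigma\to X_\tau$. It maps $O_\sigma$ onto $O_\tau$ if $\sigma$ meets
$\tau^\circ$.
\item[(c)] For $v\in\sigma\cap N$ and $t\in T$, the map
$s\mapsto j_\sigma(\lambda_v(s)t)$ extends regularly to $s=0$. Its value
there, as a function of $t$, is a morphism from $T$ onto an orbit of
$X_\sigma$. This orbit is $O_\sigma$ if $v\in\sigma^\circ$.
\end{enumerate}

The \emph{exponents} of $a=\sum a_m\chi^m\in\KK[M]$ are the $m$ with
$a_m\ne0$. For $v\in N_\RR$ put
\[
\nu_a(v):=\min\{\langle m,v\rangle ;\ a_m\neq0\},
\]
with $\nu_0=\infty$. Then $a\in A_\sigma$ if and only if $\nu_a\ge0$ on
$\sigma$. Moreover $\nu_{ab}=\nu_a+\nu_b$, because the parts of lowest
$v$-degree multiply and $\KK[M]$ is a domain.

\begin{lemma}\label{fraction}
Let $\sigma$ be a cone and let $a,b\in\KK[M]$ be coprime. Suppose that $b$ has
nonzero constant term and that $\nu_b(v)=0$ for some $v\in\sigma^\circ$. If
$a/b$ lies in the local ring of $X_\sigma$ at a point $x\in O_\sigma$, then
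$a,b\in A_\sigma$ and $b(x)\neq0$.
\end{lemma}

\begin{proof}
Write $a/b=a'/b'$ with $a',b'\in A_\sigma$ and $b'(x)\ne0$. As $\KK[M]$ is
factorial, $a'=ac$ and $b'=bc$ for some $c\in\KK[M]$. Since $b'(x)\neq0$, some
exponent of $b'$ lies in $\sigma^\perp$. Hence
\[
\nu_b+\nu_c=\nu_{b'}=0\quad\text{on }\sigma .
\]
The constant term of $b$ gives $\nu_b\le0$, so $c\in A_\sigma$. Also
$\nu_c(v)=0$, so $c$ has an exponent in
$\sigma^\vee\cap v^\perp=\sigma^\perp$. Therefore $\nu_c=0$ on $\sigma$, and
there we get $\nu_a=\nu_{a'}\ge0$ and $\nu_b=0$. Thus $a,b\in A_\sigma$, and
$b(x)c(x)=b'(x)\ne0$.
\end{proof}

\section{Admissible Cones}

Throughout this section $f\colon T\to Z$ is a fixed morphism to a variety. An
\emph{extension} of $f$ to an open set $U\subset X_\sigma$ is a morphism
$g\colon U\to Z$ with $g\circ j_\sigma=f$ on $j_\sigma^{-1}(U)$. Since
$j_\sigma$ is dominant, any two extensions agree where both are defined. So
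there is a largest one,
\[
f_\sigma\colon D_\sigma\to Z,
\]
whose domain $D_\sigma\subset X_\sigma$ is open and possibly empty.

\begin{definition}
The cone $\sigma$ is \emph{admissible} for $f$ if $D_\sigma$ meets $O_\sigma$.
\end{definition}

By (a), the faces of an admissible cone are admissible. The next statement
will serve both to construct a fan and to show that $f$ extends to enough
points of its toric variety.

\begin{proposition}\label{sum}
Let $\sigma,\tau$ be admissible cones with
$\sigma\cap\tau^\circ\ne\emptyset$. Then the morphism
$X_\sigma\to X_{\sigma+\tau}$ maps $D_\sigma\cap O_\sigma$ into
$D_{\sigma+\tau}\cap O_{\sigma+\tau}$. In particular, $\sigma+\tau$ is
admissible.
\end{proposition}

\begin{proof}
Choose lattice vectors $v\in\sigma\cap\tau^\circ$ and $w\in\sigma^\circ$. Let
$x\in D_\sigma\cap O_\sigma$, and let $y$ be its image in $X_{\sigma+\tau}$.
The vector $w+v\in\sigma$ lies in
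$\sigma^\circ+\tau^\circ=(\sigma+\tau)^\circ$, so $y\in O_{\sigma+\tau}$
by~(b). Fix an affine open neighbourhood $V\subset Z$ of $f_\sigma(x)$.

We first find a point $x'\in D_\tau\cap O_\tau$ with $f_\tau(x')\in V$.
By~(a), the open sets $f_\sigma^{-1}(V)\subset X_\sigma$ and
$D_\tau\subset X_\tau$ meet every orbit. So by~(c), each of the conditions
\[
\lim_{s\to0}j_\sigma(\lambda_v(s)t)\in f_\sigma^{-1}(V),\qquad
\lim_{s\to0}j_\tau(\lambda_v(s)t)\in D_\tau\cap O_\tau
\]
holds on a nonempty open subset of $T$. Take a $t$ satisfying both, and let
$x'$ be the second limit. The images of the two limits under $f_\sigma$ and
$f_\tau$ respectively are both limits of $f(\lambda_v(s)t)$. They coincide
because $Z$ is separated. Hence $f_\tau(x')\in V$.

Now let $h\in\cO(V)$. The rational function $h\circ f$ on $T$ lies in the
local ring of $X_\sigma$ at $x$ and in that of $X_\tau$ at $x'$. Write it as
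$a/b$ with $a,b\in\KK[M]$ coprime. Divide $a$ and $b$ by $\chi^m$, where $m$
is an exponent of $b$ minimizing $\langle m,w\rangle$. Then $b$ has nonzero
constant term and $\nu_b(w)=0$. Lemma~\ref{fraction} gives $a,b\in A_\sigma$
and $b(x)\ne0$. As $v\in\sigma$, it follows that $\nu_b(v)=0$. So the lemma
applies to the same pair $a,b$ with $\tau$ and $x'$, and we obtain
\[
a,b\in A_\sigma\cap A_\tau=A_{\sigma+\tau},\qquad b(y)=b(x)\neq0 .
\]

Thus $f^*$ maps the finitely generated algebra $\cO(V)$ into the local ring of
$X_{\sigma+\tau}$ at $y$, and hence into $\cO(U)$ for some affine open
neighbourhood $U$ of $y$. The resulting morphism $U\to V$ is an extension of
$f$, so $y\in D_{\sigma+\tau}$.
\end{proof}

\section{Surjective Quotients}

We now turn to quotients. Let $X$ be a toric prevariety with big torus $T$
(see \cite{AH2}). It is covered by finitely many invariant open charts
$X_\sigma\supset T$ with $\sigma$ strictly convex; different charts may have
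the same cone. Let $\cC$ be the set of these cones and their faces, and let
$|\cC|$ be their union. The toric morphisms from $X$ to the toric variety
$X_\Delta$ of a fan $\Delta$ correspond to the lattice homomorphisms that map
each cone of $\cC$ into a cone of $\Delta$. We use the same letter for a
lattice homomorphism and for its real extension.

Let $H\subset T$ be the subtorus belonging to a primitive sublattice
$L\subset N$. The \emph{toric quotient} is the $H$-invariant toric morphism
$q\colon X\to Y=X_\Delta$ through which every $H$-invariant toric morphism to
a toric variety factors by a unique toric morphism. It exists by
\cite[Theorem~2.3]{AH1}, applied to $\cC$, and its lattice homomorphism $Q$ is
surjective by construction. In particular, $q$ is dominant. For non-separated
$X$, this is the separated toric quotient of \cite{AC}.

An $H$-invariant morphism from $X$ to a variety is a \emph{categorical
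quotient} if all such morphisms factor uniquely through it. This is the
property called (CA) in \cite{AC}.

\begin{theorem}\label{main}
Let $q\colon X\to Y$ be the toric quotient of a toric prevariety $X$ by $H$,
and let $f\colon X\to Z$ be an $H$-invariant morphism to a variety. Then there
are an open set $U\subset Y$ containing $q(X)$ and a morphism $g\colon U\to Z$
with $f=g\circ q$.
\end{theorem}

Before giving the proof, we derive the results announced in the introduction.

\begin{corollary}\label{criterion}
If $q$ is surjective, then it is a categorical quotient. Conversely, if the
action of $H$ on $X$ has a categorical quotient, then $q$ is surjective.
\end{corollary}

\begin{proof}
If $q$ is surjective, then $U=Y$ in Theorem~\ref{main}, and $g$ is unique.

Conversely, let $f\colon X\to Z$ be a categorical quotient. It is surjective:
if it missed a point $z$, we would have $f=e\circ f$ for some
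$e\colon Z\to Z\setminus\{z\}$, whereas uniqueness forces $e=\mathrm{id}_Z$.
Write $q=u\circ f$, and write $f=g\circ q$ as in Theorem~\ref{main}. Then
$u\circ g$ is the identity on the dense set $q(X)$, hence on $U$. So
$U\subset u(Z)=q(X)$. Thus $q(X)=U$ is an open toric subvariety of $Y$.
Factoring the toric morphism $X\to U$ through $q$ gives a morphism $Y\to U$
which is the identity on $U$, hence on $Y$. Therefore $U=Y$.
\end{proof}

Recall from \cite{AH3} that, over $\CC$, the morphism $q$ is \emph{weakly
proper} if for each holomorphic germ $\gamma\colon(\CC,0)\to Y$ with image in
an algebraic curve there are such a germ $\widetilde\gamma$ in $X$ and a
non-constant holomorphic germ $\alpha\colon(\CC,0)\to(\CC,0)$ with
$q\circ\widetilde\gamma=\gamma\circ\alpha$.

\begin{corollary}\label{original}
The toric quotient $q$ is categorical in each of the following cases:
\begin{enumerate}
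\item[(i)] $\KK=\CC$ and $q$ is weakly proper;
\item[(ii)] $Q(|\cC|)=|\Delta|$;
\item[(iii)] $|\cC|$ is convex.
\end{enumerate}
\end{corollary}

\begin{proof}
We check that $q$ is surjective. In case (i) we may assume $\dim Y>0$. Then
every point of $Y$ is of the form $\gamma(0)=q(\widetilde\gamma(0))$.

In case (ii), for each $\tau\in\Delta$ there is a $\sigma\in\cC$ such that
$Q(\sigma^\circ)$ meets $\tau^\circ$. Since $Q$ is surjective, $q$ maps
$O_\sigma$ onto the orbit of $Y$ belonging to $\tau$.

In case (iii), the set $C:=Q(|\cC|)\subset|\Delta|$ is a cone. The cones
$\tau\cap C$, $\tau\in\Delta$, and their faces form a fan $\Delta'$, and $Q$
defines an $H$-invariant toric morphism $X\to X_{\Delta'}$. This factors
through $q$. As $Q$ is surjective, the resulting toric morphism
$Y\to X_{\Delta'}$ is given by the identity of the lattice. So
$|\Delta|\subset C$, and we are in case (ii).
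\end{proof}

Case (i) contains \cite[Corollary~6.3]{AC}, and case (iii) contains
\cite[Corollary~6.4]{AC}. The hypothesis of \cite[Theorem~6.2]{AC} reads
$P(|\cC|)=(P')^{-1}(|\Delta|)$, where $P\colon N\to N/L$ is the projection and
$Q=P'\circ P$. Applying the surjection $P'$ to this equation gives~(ii).

\begin{proof}[Proof of Theorem~\ref{main}]
We apply Section~2 to the restriction of $f$ to $T$. Each $\sigma\in\cC$ is
admissible, with $D_\sigma=X_\sigma$. The cone $L_\RR$ is admissible too,
because $X_{L_\RR}=T/H$ and $f$ is $H$-invariant. Choose a finite set
$E\subset N$ containing generators of each of these cones. Let $\cA$ be the
finite set of all admissible cones generated by subsets of $E$. It contains
$L_\RR$ and the cones of $\cC$, and it is closed under taking faces.

Let $\delta,\delta'\in\cA$ be maximal with respect to inclusion, and let
$\tau$ be the smallest face of $\delta'$ containing $\delta\cap\delta'$. Then
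$\delta$ meets $\tau^\circ$, so $\delta+\tau\in\cA$ by Proposition~\ref{sum}.
Maximality gives $\tau\subset\delta$. Hence $\delta\cap\delta'=\tau$ is a face
of $\delta'$, and by symmetry also of $\delta$.

Let $\Sigma\subset\cA$ be the set of faces of the maximal members of $\cA$. By
the preceding paragraph, any two cones of $\Sigma$ intersect in a common face.
In particular they all have the same minimal face $\Lambda$, a linear
subspace, and modulo $\Lambda$ they form a fan in $N/(N\cap\Lambda)$. Its
toric variety $W$ has the charts $X_\tau$, $\tau\in\Sigma$. Every member of
$\cA$ lies in a cone of $\Sigma$. Therefore $L_\RR\subset\Lambda$, and the
projection $N\to N/(N\cap\Lambda)$ defines an $H$-invariant toric morphism
$r\colon X\to W$. The extensions $f_\tau$ agree on overlaps, so they glue to a
morphism
\[
f'\colon D\to Z,\qquad D:=\bigcup_{\tau\in\Sigma}D_\tau\subset W .
\]

We claim that $r(X)\subset D$. A given $x\in X$ lies in the closed orbit of a
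chart $X_\sigma$ with $\sigma\in\cC$, so $x\in D_\sigma\cap O_\sigma$. Let
$\tau$ be the smallest cone of $\Sigma$ containing $\sigma$. Then $\sigma$
meets $\tau^\circ$ and $\sigma+\tau=\tau$. So Proposition~\ref{sum} gives
$r(x)\in D_\tau$, as claimed.

Now $f'\circ r=f$ holds on $T$, hence on $X$. By the definition of the toric
quotient, $r=\widetilde r\circ q$ for a toric morphism
$\widetilde r\colon Y\to W$. Take $U:=\widetilde r^{\,-1}(D)$ and
$g:=f'\circ\widetilde r|_U$.
\end{proof}

\section{Example}

We close by showing that a categorical toric quotient need not be weakly
proper, even if it has the expected dimension. Let
\[
X:=\{(x,y)\in\CC^3\times\CC^3;\ x_iy_i=0\text{ for at most one }i\}.
\]
With $e_1,e_2,e_3,e_1',e_2',e_3'$ the standard basis of $\ZZ^6$, the fan of
$X$ has the maximal cones $\sigma_i=\cone(e_i,e_i')$. Consider
\[
q\colon X\to\CC^3,\qquad
(x,y)\mapsto(x_1y_2y_3,\ x_2y_1y_3,\ x_3y_1y_2).
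\]
Its lattice homomorphism $Q\colon\ZZ^6\to\ZZ^3$ is given by $Q(e_i)=e_i$ and
$Q(e_i')=e_j+e_k$, where $\{i,j,k\}=\{1,2,3\}$. Let $H$ be the
three-dimensional subtorus belonging to $\ker Q$.

The lattice homomorphism of an $H$-invariant toric morphism from $X$ to a
toric variety has the form $F\circ Q$. Each cone $Q(\sigma_i)$ contains
$e:=e_1+e_2+e_3$ in its relative interior. Hence $F$ maps all three of them
into the cone of the target fan whose relative interior contains $F(e)$. The
same then holds for their sum, the positive orthant. This shows that $q$ is
the toric quotient.

The vectors $0$, $e_i$, $e_j+e_k$ and $e$ lie in the image of the support of
the fan, and every face of the orthant has one of them in its relative
interior. So $q$ is surjective, and by Corollary~\ref{criterion} it is
categorical.

On the other hand, at each point of $X$ one of the ratios
$q_j/q_k=x_jy_k/(x_ky_j)$, $j\ne k$, is regular and nonzero. The coordinates
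of the curve $s\mapsto(s,s^2,s^3)$ vanish to three different orders at $0$,
and this remains true after any non-constant reparametrization. So the curve
cannot be lifted, and $q$ is not weakly proper.

\end{document}
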